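\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\IF}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{THEOREM}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Confidence Corridors for Multivariate Quantile Regression:\\
A Direct Proof of the Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Gumbel limit theorem of Chao,
Proksch, Dette and H\"ardle for the maximal deviation of the local constant
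quantile estimator with $d$-dimensional covariates. After an elementary
linearization, a single interpolation inequality compares the kernel-weighted
signs of the errors with independent linear Gaussian fields on small pieces of
a sphere. The exceedance probabilities of these fields are computed in polar
coordinates. The proof uses no coupling and no extreme value theory for
Gaussian fields, and it covers a wider range of bandwidths than the original
theorem.
\end{abstract}

\section{Introduction}

A confidence corridor (CC) for a conditional quantile function is a region that
covers the whole graph of the function with a prescribed probability. Its width
is governed by the largest standardized estimation error, so its construction
rests on a limit theorem for that maximum.

Theorems of this kind go back to Smirnov (1950) and Bickel and Rosenblatt (1973)
in density estimation. For one covariate, Johnston (1982) treated mean
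regression, H\"ardle (1989) $M$-smoothers, and H\"ardle and Song (2010)
quantile regression. Chao et al.\ (2017, Theorem 2.1) obtained the limit theorem
for quantile regression with several covariates. Their proof has three stages.
The uniform Bahadur representation of Kong et al.\ (2010) linearizes the
estimator. A strong approximation of the multivariate empirical process,
followed by several further approximations, leads to a stationary Gaussian
field. A theorem of Rosenblatt (1976) then gives the limit law of the maximum of
that field.

The middle stage can be shortened by quoting the coupling of Rio (1994) or the
approximation of suprema of Chernozhukov et al.\ (2014). The latter gives the
simplest route known to us, but it relies on maximal and concentration
inequalities for empirical processes and leaves the other two stages in place.
The last stage is substantial in itself. It is usually based on Pickands' local
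analysis, a double sum estimate, discretization and blocking (Piterbarg, 1996).
For recent uses of these schemes see Kim and Choi (2026) and Beliaev and Hegde
(2026). Chan and Lai (2006) treat asymptotically Gaussian fields directly by
moderate deviations, again through a local analysis of Pickands type.

The proof given here is simpler in three respects. First, the linearization and
the passage to a finite grid both follow from one union bound with Bernstein's
inequality. Second, the stationary Gaussian field is bypassed. One interpolation
inequality compares the linear term directly with a model made of independent
blocks, and so replaces both the Gaussian approximation and the proof of
asymptotic independence. Third, each block is a linear function of $d+1$ normal
variables, so the constant in the theorem comes from a $\chi$ tail and no
Pickands constant appears. Apart from Bernstein's inequality, we quote only
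Scheff\'e's lemma and Gaussian integration by parts.

The individual devices are not new. The linearization follows the method of
Bahadur (1966). The interpolation with a leave-one-out expansion is the
Slepian--Stein method, as used by R\"ollin (2013) and Chernozhukov et al.\
(2013). Keeping track of the signs and the supports of the mixed derivatives is
the idea behind the inequalities of Slepian (1962), Berman (1964) and Kahane
(1986). Our blocks are $d$-dimensional versions of the cosine process, a
classical comparison process (Leadbetter et al., 1983), and their analysis is
the leading term of the tube method (Hotelling, 1939; Sun, 1993). The
contribution of this note is to combine these devices into one comparison that
leads from the data to an explicit model.

Section \ref{sec:result} states the theorem and Section \ref{sec:proof} proves
it. The assumptions, and their relation to those of Chao et al., follow the
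references. The expectile and bootstrap theorems of their paper are not treated
here.

\section{Asymptotic confidence corridors}\label{sec:result}

\subsection{Prerequisites}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d.\ in $\R^d\times\R$ with joint density
$f(y,x)$ and design density $f_X$. Fix $\tau\in(0,1)$ and let $\theta_0(x)$ be
the $\tau$-quantile of the conditional density
$f_{Y|X}(\cdot|x)=f(\cdot,x)/f_X(x)$. For a kernel $K$ and a bandwidth $h=h_n$,
write $K_x(z)=K\{(x-z)/h\}$. The local constant estimator is
\begin{equation}\label{est}
\hat\theta_n(x)\in\argmin_{\theta\in\R}\sum_{i=1}^nK_x(X_i)\,\rho_\tau(Y_i-\theta),
\qquad \rho_\tau(y)=|\IF(y<0)-\tau|\,|y| .
\end{equation}
The kernel may take negative values, so the objective need not be convex. Any
global minimizer may be chosen. For a compact set $\D\subset\R^d$ put
\[
M_n=\sup_{x\in\D}\frac{r_n(x)\,|\hat\theta_n(x)-\theta_0(x)|}{\|K\|_2},
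\qquad
r_n(x)=\sqrt{\frac{nh^df_X(x)}{\tau(1-\tau)}}\;f_{Y|X}\{\theta_0(x)|x\}.
\]
We use the abbreviations
\[
N=nh^d,\qquad w=\{2d\log(1/h)\}^{1/2},\qquad
\Sigma=\int\nabla K(v)\nabla K(v)^\top dv .
\]

\subsection{Asymptotic results}

\begin{theorem}\label{main}
Assume (H1)--(H4) of Appendix \ref{sec:ass}, and let $\vol(\D)=1$. Set
\[
H_2=(2\pi\|K\|_2^2)^{-d/2}\det(\Sigma)^{1/2},\qquad
d_n=w+w^{-1}\log\{(2\pi)^{-1/2}H_2\,w^{d-1}\}.
\]
With probability tending to one, the minimum in \eqref{est} is attained for all
$x\in\D$. Moreover, for every $a\in\R$,
\begin{equation}\label{gumbel}
\P\{w(M_n-d_n)<a\}\longrightarrow\exp(-2e^{-a}).
\end{equation}
\end{theorem}

The normalization of Chao et al.\ refers to $h=n^{-\kappa}$. In that case
$w^2=2d\kappa\log n$ and $w^{d-1}=(2d)^{(d-1)/2}(\log n^\kappa)^{(d-1)/2}$, so
$d_n$ is their constant. Their assumptions imply (H1)--(H4). Hence Theorem
\ref{main} contains their Theorem 2.1.

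\medskip
\noindent{\bf Sketch of proof.}
Up to an error $o_\P(1/w)$, $M_n$ is the maximum of $|Z|$ over a finite grid,
where $Z$ is a standardized kernel-weighted sum of the centered signs
$\tau-\IF\{Y_i\le\theta_0(X_i)\}$. In suitable coordinates $Z$ has correlation
about $1-|t-t'|^2/2$ at nearby points. The same is true of
$\langle g,\gamma(t)\rangle$, where $g$ is standard normal in $\R^{d+1}$ and
$\gamma$ is a nearly isometric map of a small cube into the unit sphere. We cut
the domain into small cubes and attach an independent field of this kind to each
cube and each sign. Stretching $\gamma$ slightly makes the correlations within
a cube smaller than those of $Z$, and shrinking it makes them larger. A
one-sided comparison inequality therefore bounds the distribution function of
$\max|Z|$ from both sides. The two bounds have the same limit.\hfill$\Box$

\begin{corollary}[CC for multivariate quantile regression]
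Under the assumptions of Theorem \ref{main}, let
$\sup_{\D}|\hat r_n/r_n-1|=o_\P(1/\log n)$. For $\alpha\in(0,1)$ put
$c(\alpha)=\log2-\log|\log(1-\alpha)|$. Then the corridor
\[
\hat\theta_n(x)\pm\|K\|_2\,\hat r_n(x)^{-1}\{d_n+c(\alpha)/w\},\qquad x\in\D,
\]
covers $\theta_0$ on $\D$ with probability tending to $1-\alpha$.
\end{corollary}

Indeed, $wM_n=O_\P(\log n)$, so replacing $r_n$ by $\hat r_n$ changes $wM_n$ by
$o_\P(1)$.

\begin{remark}
For $h=n^{-\kappa}$ and smoothness $s$, Theorem \ref{main} requires
$1/(2s+d)<\kappa<1/d$. The original conditions require $\kappa<1/(3d)$, and
hence $s>d$. In particular, the quartic product kernel in dimension two, which
Chao et al.\ use in their simulations, is now covered.
\end{remark}

\section{Proofs}\label{sec:proof}

Throughout, $n$ is large and $c,C$ are positive constants that may change from
line to line. All $O$- and $o$-terms are uniform in the points, sets and indices
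involved. By (H4), $n^{-1/d}\le h\le n^{-1/(2s+d)}$. Thus $w^2\asymp\log n$, $h$
is smaller than every power of $1/w$, and
\begin{equation}\label{rates}
\sqrt N\,h^s=o(1/w),\qquad w^{9d+6}=o(\sqrt N).
\end{equation}

\subsection{Linearization}

Put $\xi(z,y)=\tau-\IF\{y\le\theta_0(z)\}$ and
\[
A(x)=\sum_{i=1}^nK_x(X_i)\,\xi(X_i,Y_i),\qquad
B(x,\theta)=\sum_{i=1}^nK_x(X_i)\big[\IF(Y_i\le\theta)-\IF\{Y_i\le\theta_0(X_i)\}\big].
\]
Given $X_i$, the variable $\xi(X_i,Y_i)$ has mean zero and variance
$\tau(1-\tau)$. Let $\Psi$ consist of the following functions of $(z,y)$, for
$x,x'\in\D$ and $\theta\in\R$:
\[
K_x,\qquad K_x\xi,\qquad (K_x-K_{x'})\xi,\qquad
K_x\big[\IF(y\le\theta)-\IF\{y\le\theta_0(z)\}\big].
\]

\begin{lemma}\label{bern}
With probability tending to one, for all $\psi\in\Psi$,
\begin{equation}\label{unif}
\Big|\sum_{i=1}^n\psi(X_i,Y_i)-n\E\psi\Big|\le C\big\{w(n\E\psi^2)^{1/2}+w^2\big\}.
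\end{equation}
\end{lemma}

\begin{proof}
By Bernstein's inequality, for a single function with $|\psi|\le L$ the left
side exceeds $(2\lambda n\E\psi^2)^{1/2}+L\lambda$ with probability at most
$2e^{-\lambda}$. Taking for $\lambda$ a large multiple of $w^2$, we get
\eqref{unif} simultaneously for any family of polynomially many uniformly
bounded functions.

Choose $-\infty=y_0<\dots<y_n=\infty$ with $\P(Y_1\le y_k)=k/n$, and put
$e_k=n^{-1}+\IF(y_k<y\le y_{k+1})$. Round $x,x'$ to an $(h/n)$-net of $\D$, and
round $\theta$ down to the nearest $y_k$. This replaces $\psi$ by one of
polynomially many functions $\tilde\psi$, and $|\psi-\tilde\psi|\le Ce_k$ for
some $k$. Apply \eqref{unif} to all $\tilde\psi$ and all $e_k$. Since
$n\E e_k=2$, we have $\sum_ie_k(Y_i)\le Cw^2$, $n\E|\psi-\tilde\psi|\le C$ and
$n\E\tilde\psi^2\le n\E\psi^2+C$. The claim for $\psi$ follows.
\end{proof}

Let $\Omega_n$ be the event that \eqref{unif} holds on $\Psi$ and the $Y_i$ are
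distinct. Then $\P(\Omega_n)\to1$, and on $\Omega_n$
\begin{equation}\label{Abounds}
|A(x)|\le Cw\sqrt N,\qquad
|A(x)-A(x')|\le C\big(w\sqrt N\,|x-x'|/h+w^2\big).
\end{equation}

\begin{lemma}\label{lin}
On $\Omega_n$ the estimator exists for all $x\in\D$, and
\[
Nf\{\theta_0(x),x\}\,\{\hat\theta_n(x)-\theta_0(x)\}=A(x)+o(\sqrt N/w).
\]
\end{lemma}

\begin{proof}
By \eqref{unif}, $\sum_iK_x(X_i)=N\{f_X(x)+o(1)\}>0$. So the objective in
\eqref{est} tends to infinity with $|\theta|$ and has a minimizer $\hat\theta$.
Its right derivative is $B(x,\theta)-A(x)$, whose jumps are at most
$\|K\|_\infty$ in size. At a minimizer the left derivative is nonpositive and
the right derivative nonnegative. Hence $B(x,\hat\theta)=A(x)+O(1)$.

Define $\Gamma(\theta,z)=\int_{\theta_0(z)}^\theta f(y,z)\,dy$. A summand of
$B(x,\theta)$ has mean $h^d\int K(v)\Gamma(\theta,x-hv)\,dv$. As $f$ is bounded
and $\theta_0$ is Lipschitz near $\D$, its second moment is at most
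$Ch^d\{|\theta-\theta_0(x)|\wedge1+h\}$. With $\Delta=\hat\theta-\theta_0(x)$,
\eqref{unif} gives
\begin{equation}\label{key}
N\int K(v)\Gamma(\hat\theta,x-hv)\,dv
=A(x)+O\big[w\{N(|\Delta|\wedge1+h)\}^{1/2}+w^2\big].
\end{equation}
In particular, the integral is $O(w/\sqrt N)$.

We first show that $\Delta\to0$. We have
$\Gamma(\theta,z)=\int_{-\infty}^\theta f(y,z)\,dy-\tau f_X(z)$, and
$z\mapsto f(\cdot,z)$ is continuous in $L^1(\R)$ by Scheff\'e's lemma. So on a
compact neighborhood of $\D$, $\Gamma$ is uniformly continuous in $z$, uniformly
in $\theta\in\R$. It follows that $\Gamma(\hat\theta,x)=o(1)$. Since $f$ is
positive and continuous, $|\Gamma(\hat\theta,x)|\ge c(|\Delta|\wedge1)$, and
thus $\Delta=o(1)$.

For bounded $\theta$, (H2) shows that $\Gamma(\theta,\cdot)$ is H\"older of
order $s$ near $\D$, with bounded norm. By Taylor's formula and the moment
conditions on $K$, the integral in \eqref{key} equals
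\[
\Gamma(\hat\theta,x)+O(h^s)=f\{\theta_0(x),x\}\Delta+O(\Delta^2+h^s).
\]
Hence $\Delta=O(w/\sqrt N)$. Inserting this bound in \eqref{key}, we obtain the
assertion with a remainder of order
$\sqrt N\,(w^2N^{-1/2}+\sqrt Nh^s+w^{3/2}N^{-1/4}+w\sqrt h)$. This is
$o(\sqrt N/w)$ by \eqref{rates}.
\end{proof}

\subsection{Reduction to a finite grid}

The matrix $\Lambda=\Sigma/\|K\|_2^2$ is positive definite, because a nonzero
function with compact support cannot be constant along a direction. We change
coordinates by $x_t=h\Lambda^{-1/2}t$, so that $\D$ becomes
$D_n=h^{-1}\Lambda^{1/2}\D$. We use three lengths,
\[
\delta=w^{-3}\quad\text{(mesh)},\qquad
\zeta=w^{-2/3}\quad\text{(margin)},\qquad
\eta=w^{-1/3}\quad\text{(side of a cube)}.
\]
Let $T$ be a maximal $\delta$-separated subset of $D_n$. Every point of $D_n$
is within $\delta$ of $T$. A ball of bounded radius contains $O(w^{3d})$ points
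of $T$, and $|T|=O(h^{-d}w^{3d})$. For $t\in T$ put
$Z(t)=A(x_t)/\{\Var A(x_t)\}^{1/2}$, and let $R$ be the covariance of $Z$.

\begin{lemma}\label{grid}
\begin{enumerate}
\item[(a)] On $\Omega_n$, $M_n=\max_T|Z|+o(1/w)$.
\item[(b)] $Z$ is a sum of $n$ i.i.d.\ centered vectors. Each has at most
$Cw^{3d}$ nonzero entries, all bounded by $CN^{-1/2}$.
\item[(c)] For $t,t'\in T$ we have $|R(t,t')|\le1-c(|t-t'|^2\wedge1)$, and
$R(t,t')=0$ if $|t-t'|>C$. If $|t-t'|\le\sqrt d\,\eta$, then
$1-R(t,t')=\{1+o(1)\}|t-t'|^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covariance of $A(x)$ and $A(x')$ vanishes if $|x-x'|>Ch$. In general, as
$f_X$ is Lipschitz near $\D$,
\begin{equation}\label{cov}
\Cov\{A(x),A(x')\}
=N\tau(1-\tau)\Big\{f_X(x)\int K(v)K\Big(v+\frac{x'-x}h\Big)dv+O(h)\Big\}.
\end{equation}
So $\Var A(x)\asymp N$, and (b) follows from the compact support of $K$. If
$|x-x_t|\le Ch\delta$, then Lemma \ref{lin}, \eqref{Abounds} and \eqref{cov}
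give
\[
\frac{r_n(x)\{\hat\theta_n(x)-\theta_0(x)\}}{\|K\|_2}
=Z(t)+O(w\delta+w^2N^{-1/2}+wh)+o(1/w),
\]
which proves (a).

By \eqref{cov}, $R(t,t')=\varrho(t'-t)+O(h)$, where
$\varrho(t)=\|K\|_2^{-2}\int K(v)K(v+\Lambda^{-1/2}t)\,dv$. Since $K$ is $C^1$
with compact support,
\[
2\{1-\varrho(t)\}=\|K(\cdot+\Lambda^{-1/2}t)-K\|_2^2/\|K\|_2^2\sim|t|^2
\qquad(t\to0).
\]
The function $\varrho$ is continuous with compact support. Also $|\varrho(t)|<1$
for $t\ne0$, since no nontrivial translate of $K$ equals $\pm K$. Thus (c) holds
for $\varrho$. It carries over to $R$ because $R(t,t)=1$, distinct points of $T$
are at least $\delta$ apart, and $h=o(\delta^2)$.
\end{proof}

\subsection{A comparison inequality}

Fix a smooth nonincreasing function $\phi$ with $\phi=1$ on $(-\infty,0]$ and
$\phi=0$ on $[1,\infty)$. For a finite set $J$, a level $u\ge1$ and $\beta>0$,
define $F(z)=\prod_{j\in J}\phi\{\beta(z_j-u)\}$ on $\R^J$. Then
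\begin{equation}\label{sand}
\IF(\max_jz_j\le u)\le F(z)\le\IF(\max_jz_j\le u+1/\beta).
\end{equation}

\begin{lemma}\label{comp}
Let $S=V_1+\dots+V_n$ be a sum of i.i.d.\ centered vectors in $\R^J$ with
$\|V_i\|_\infty\le b\le u^{-3}$ and $\|V_i\|_1\le m$. Let $G$ be a centered
Gaussian vector in $\R^J$. Suppose that all coordinates of $S$ and $G$ have
variance one. Let $(S^1,S^0)$ be either $(S,G)$ or $(G,S)$, with covariance
matrices $R^1,R^0$. Then, with $C$ depending only on $\phi$,
\begin{equation}\label{compineq}
\E F(S^1)-\E F(S^0)\le
C\beta^2\sum_{j,k:\,R^1_{jk}>R^0_{jk}}\exp\Big\{-\frac{u^2}{1+(R^1_{jk})_+}\Big\}
+C\beta^3nm^3e^{-u^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
Subscripts on $F$ denote partial derivatives. From the product form,
\begin{equation}\label{deriv}
0\le F_{jk}(z)\le C\beta^2\IF(z_j+z_k\ge2u)\quad(j\ne k),\qquad
|F_{jkl}(z)|\le C\beta^3\IF(z_j\ge u)\quad(\text{all }j,k,l).
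\end{equation}
Take $S$ and $G$ independent, with covariance matrices $R^S$ and $R^G$. For
$0<q<1$ put $W=\sqrt q\,S+\sqrt{1-q}\,G$ and $W'=W-\sqrt q\,V_1$.

\emph{Tail bounds.} If $U$ is centered, $|U|\le2b$ and $0\le\lambda\le u$, then
Taylor's formula gives
$\E e^{\lambda U}\le\exp\{(\lambda^2/2+C\lambda^3b)\E U^2\}$. Since $u^3b\le1$,
independence yields $\E e^{\lambda L}\le C\exp(\lambda^2\Var L/2)$ for $L=W'_j$
and for $L=W_j+W_k$. Markov's inequality with $\lambda=u$ and
$\lambda=u/(1+r)$, respectively, gives
\begin{equation}\label{tails}
\P(W'_j\ge u-b)\le Ce^{-u^2/2},\qquad
\P(W_j+W_k\ge2u)\le Ce^{-u^2/(1+r)},
\end{equation}
where $r=\max(R^S_{jk},R^G_{jk},0)$.

\emph{Interpolation.} We have
\[
\frac d{dq}\E F(W)=\frac{\E[S\cdot\nabla F(W)]}{2\sqrt q}
-\frac{\E[G\cdot\nabla F(W)]}{2\sqrt{1-q}} .
\]
Gaussian integration by parts gives
$\E[G\cdot\nabla F(W)]=\sqrt{1-q}\sum_{j,k}R^G_{jk}\E F_{jk}(W)$. To treat $S$,
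let $y$ be a fixed vector with $\|y\|_\infty\le b$ and $\|y\|_1\le m$. By
\eqref{deriv} and \eqref{tails},
\[
|\E F_{jk}(W'+y)-\E F_{jk}(W')|\le\epsilon:=C\beta^3me^{-u^2/2}.
\]
The vector $V_1$ is independent of $W'$. Averaging over $y=\sqrt q\,V_1$ shows
that $\E F_{jk}(W)$ is also within $\epsilon$ of $\E F_{jk}(W')$. As
$\E[V_1\cdot\nabla F(W')]=0$, conditioning on $V_1$ gives
\begin{align*}
\E[S\cdot\nabla F(W)]
&=n\sqrt q\int_0^1\sum_{j,k}\E\big[V_{1j}V_{1k}F_{jk}(W'+v\sqrt q\,V_1)\big]\,dv\\
&=\sqrt q\,\Big\{\sum_{j,k}R^S_{jk}\E F_{jk}(W)+O(nm^2\epsilon)\Big\}.
\end{align*}
The diagonal terms cancel, and we arrive at
\[
\frac d{dq}\E F(W)=\frac12\sum_{j\ne k}(R^S_{jk}-R^G_{jk})\,\E F_{jk}(W)+O(nm^2\epsilon).
\]
Integrate over $q$, changing the sign if $S^1=G$. Since $F_{jk}\ge0$, the terms
with $R^1_{jk}\le R^0_{jk}$ may be dropped. The others are bounded by
\eqref{deriv} and \eqref{tails}.
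\end{proof}

\subsection{Linear fields on the sphere}

From now on fix $a\in\R$ and put
\[
u=d_n+a/w,\qquad p_n=(2\pi)^{-(d+1)/2}u^{d-1}e^{-u^2/2}.
\]
Then $u\sim w$ and
$u^2/2=d\log(1/h)+\log\{(2\pi)^{-1/2}H_2w^{d-1}\}+a+o(1)$. Since
$\vol(D_n)=h^{-d}\det(\Lambda)^{1/2}=h^{-d}(2\pi)^{d/2}H_2$, it follows that
\begin{equation}\label{level}
\vol(D_n)\,p_n\to e^{-a},\qquad e^{-u^2/2}\le Ch^d .
\end{equation}

Let $\nu=\nu_n\to1$. For a cube $Q$ with side $\eta$ and center $t_Q$, define a
map into the unit sphere of $\R^{d+1}$ by
\[
\gamma_Q(t)=\Big(\nu(t-t_Q),\ \sqrt{1-\nu^2|t-t_Q|^2}\Big).
\]
On the concentric cube $2Q$ of side $2\eta$, the last coordinate has gradient
$O(\eta)$. There $\gamma_Q$ changes $d$-dimensional volume by a factor
$1+o(1)$, and
\begin{equation}\label{chord}
1-\langle\gamma_Q(t),\gamma_Q(t')\rangle=\tfrac12|\gamma_Q(t)-\gamma_Q(t')|^2
=\tfrac12\nu^2\{1+O(\eta^2)\}|t-t'|^2 .
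\end{equation}

\begin{lemma}\label{cap}
Let $g$ be standard normal in $\R^{d+1}$.
\begin{enumerate}
\item[(a)] $\P\{\sup_{t\in Q}\langle g,\gamma_Q(t)\rangle>u\}\le\{1+o(1)\}\eta^dp_n$.
\item[(b)] If every point of a Borel set $U\subset Q$ is within $\delta$ of a
finite set $T_0\subset Q$, then
$\P\{\max_{t\in T_0}\langle g,\gamma_Q(t)\rangle>u+w^{-2}\}\ge\{1-o(1)\}\vol(U)p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Borel set $U\subset2Q$ and $u'=u+O(w^{-2})$, polar coordinates give
\begin{equation}\label{polar}
\P\Big\{|g|>u',\ \frac g{|g|}\in\gamma_Q(U)\Big\}
=\frac{\operatorname{area}\gamma_Q(U)}{(2\pi)^{(d+1)/2}}\int_{u'}^\infty r^de^{-r^2/2}dr
=\{1+o(1)\}\vol(U)\,p_n .
\end{equation}

(a) Suppose that $\langle g,\gamma_Q(t)\rangle>u$ for some $t\in Q$. Then either
$|g|>u/(1-\zeta^2/2)$, or $|g|>u$ and $g/|g|$ is within $\zeta$ of
$\gamma_Q(t)$. The first event has probability
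$O(p_ne^{-u^2\zeta^2/2})=o(\eta^dp_n)$, because $u^2\zeta^2\sim w^{2/3}$. In the
second case $g/|g|\in\gamma_Q(U)$, where $U$ is the cube concentric with $Q$ of
side $\eta+4\zeta\sim\eta$. Now apply \eqref{polar} with $u'=u$.

(b) If $g/|g|\in\gamma_Q(U)$, then \eqref{chord} gives
$\langle g,\gamma_Q(t)\rangle\ge|g|(1-\delta^2)$ for some $t\in T_0$. Apply
\eqref{polar} with $u'=(u+w^{-2})/(1-\delta^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Partition $\R^d$ into half-open cubes of side $\eta$, and let $\mathcal Q$ be
the set of those that meet $D_n$. In the original coordinates their union
contains $\D$ and lies within distance $Ch\eta$ of $\D$. As $\D$ is compact,
the volumes of its neighborhoods decrease to $\vol(\D)$. Therefore
\begin{equation}\label{count}
|\mathcal Q|\,\eta^d\sim\vol(D_n).
\end{equation}

Let $g_{Q,\sigma}$, for $Q\in\mathcal Q$ and $\sigma=\pm1$, be independent
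standard normal vectors in $\R^{d+1}$. For $t\in T\cap Q$ put
\[
S_{t,\sigma}=\sigma Z(t),\qquad
G_{t,\sigma}=\langle g_{Q,\sigma},\gamma_Q(t)\rangle .
\]
The indices with a common cube and a common sign form a \emph{block}. Different
blocks of $G$ are independent. By Lemma \ref{grid}(c) and \eqref{chord}, there
is a sequence $\varepsilon_n\to0$ such that, within every block,
\[
R^G\le R^S\quad\text{if }\nu=1+\varepsilon_n,\qquad\qquad
R^G\ge R^S\quad\text{if }\nu=1-\varepsilon_n .
\]
We apply Lemma \ref{comp} with $\beta=w^2$, $b=CN^{-1/2}$ and
$m=Cw^{3d}N^{-1/2}$, as Lemma \ref{grid}(b) and \eqref{rates} allow. By
\eqref{level}, the last term in \eqref{compineq} is $O(w^{9d+6}N^{-1/2})=o(1)$.
By Lemma \ref{grid}(c), only $O(h^{-d}w^{6d})$ pairs of indices have
$R^S_{jk}\ne0$.

\medskip
\emph{Lower bound.} Take $J=T\times\{\pm1\}$, $\nu=1+\varepsilon_n$ and
$(S^1,S^0)=(G,S)$. If $R^G_{jk}>R^S_{jk}$, then $j$ and $k$ lie in different
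blocks, so $R^G_{jk}=0$ and $R^S_{jk}\ne0$. The first term in \eqref{compineq}
is thus $O(w^{4+6d}h^{-d}e^{-u^2})=O(w^{4+6d}h^d)=o(1)$. By \eqref{sand} and
Lemma \ref{cap}(a),
\begin{align*}
\P\big(\max_T|Z|\le u+w^{-2}\big)
&\ge\P\big(\max_JG\le u\big)-o(1)\\
&\ge\big[1-\{1+o(1)\}\eta^dp_n\big]^{2|\mathcal Q|}-o(1).
\end{align*}
The right side tends to $\exp(-2e^{-a})$ by \eqref{level} and \eqref{count}.

\medskip
\emph{Upper bound.} Let $T'$ consist of the points of $T$ at distance at least
$\zeta$ from the boundary of their cube. Take $J=T'\times\{\pm1\}$,
$\nu=1-\varepsilon_n$ and $(S^1,S^0)=(S,G)$. If $R^S_{jk}>R^G_{jk}$, then $j$
and $k$ lie in different blocks, so $R^S_{jk}>0$. Indices with the same cube and
opposite signs have $R^S_{jk}<0$. Hence the two points lie in different cubes
and are at least $\zeta$ apart, which gives $R^S_{jk}\le1-c\zeta^2$. The first
term in \eqref{compineq} is thus
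\[
O\big(w^{4+6d}h^{-d}e^{-u^2/2}e^{-cu^2\zeta^2}\big)
=O\big(w^{4+6d}e^{-cw^{2/3}}\big)=o(1).
\]
Let $U_Q$ be the set of points of $Q\cap D_n$ at distance at least $2\zeta$ from
the boundary of $Q$. Each of them is within $\delta$ of $T'\cap Q$, and by
\eqref{count}
\[
\sum_{Q\in\mathcal Q}\vol(U_Q)\ge\vol(D_n)-C|\mathcal Q|\eta^{d-1}\zeta
=\{1-o(1)\}\vol(D_n).
\]
By \eqref{sand} and Lemma \ref{cap}(b),
\begin{align*}
\P\big(\max_T|Z|\le u\big)\le\P\big(\max_JS\le u\big)
&\le\P\big(\max_JG\le u+w^{-2}\big)+o(1)\\
&\le\exp\big[-2\{1-o(1)\}\vol(D_n)p_n\big]+o(1).
\end{align*}
The right side again tends to $\exp(-2e^{-a})$.

\medskip
Both bounds hold for every $a$, and $Z$ does not depend on $a$. Since
$w^{-2}=o(1/w)$ and the limit is continuous in $a$, they show that
$w(\max_T|Z|-d_n)$ converges in law to the distribution function
$\exp(-2e^{-a})$. Lemma \ref{grid}(a) now gives \eqref{gumbel}. That lemma holds
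on $\Omega_n$ for every choice of minimizers, so if a choice makes $M_n$
nonmeasurable, \eqref{gumbel} holds for both inner and outer probability.
\hfill$\Box$

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Bahadur, R. R. (1966). A note on quantiles in large samples.
\emph{Ann. Math. Statist.} 37, 577--580.
\item Beliaev, D. and Hegde, A. (2026). High local maxima of stationary smooth
Gaussian fields. arXiv:2602.20434.
\item Berman, S. M. (1964). Limit theorems for the maximum term in stationary
sequences. \emph{Ann. Math. Statist.} 35, 502--516.
\item Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the
deviations of density function estimates. \emph{Ann. Statist.} 1, 1071--1095.
\item Chan, H. P. and Lai, T. L. (2006). Maxima of asymptotically Gaussian
random fields and moderate deviation approximations to boundary crossing
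probabilities of sums of random variables with multidimensional indices.
\emph{Ann. Probab.} 34, 80--121.
\item Chao, S.-K., Proksch, K., Dette, H. and H\"ardle, W. (2017). Confidence
corridors for multivariate generalized quantile regression. \emph{J. Bus.
Econom. Statist.} 35, 70--85. Numbering follows arXiv:1406.4421.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian
approximations and multiplier bootstrap for maxima of sums of high-dimensional
random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian
approximation of suprema of empirical processes. \emph{Ann. Statist.} 42,
1564--1597.
\item H\"ardle, W. (1989). Asymptotic maximal deviation of $M$-smoothers.
\emph{J. Multivariate Anal.} 29, 163--179.
\item H\"ardle, W. and Song, S. (2010). Confidence bands in quantile regression.
\emph{Econometric Theory} 26, 1180--1200.
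\item Hotelling, H. (1939). Tubes and spheres in $n$-spaces, and a class of
statistical problems. \emph{Amer. J. Math.} 61, 440--460.
\item Johnston, G. J. (1982). Probabilities of maximal deviations for
nonparametric regression function estimates. \emph{J. Multivariate Anal.} 12,
402--414.
\item Kahane, J.-P. (1986). Une in\'egalit\'e du type de Slepian et Gordon sur
les processus gaussiens. \emph{Israel J. Math.} 55, 109--110.
\item Kim, D. and Choi, C. (2026). Simultaneous inference for additive
regression. arXiv:2610.41442.
\item Kong, E., Linton, O. and Xia, Y. (2010). Uniform Bahadur representation
for local polynomial estimates of $M$-regression and its application to the
additive model. \emph{Econometric Theory} 26, 1529--1564.
\item Leadbetter, M. R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes
and Related Properties of Random Sequences and Processes}. Springer.
\item Piterbarg, V. I. (1996). \emph{Asymptotic Methods in the Theory of
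Gaussian Processes and Fields}. American Mathematical Society.
\item Rio, E. (1994). Local invariance principles and their application to
density estimation. \emph{Probab. Theory Related Fields} 98, 21--45.
\item R\"ollin, A. (2013). Stein's method in high dimensions with applications.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 529--549.
\item Rosenblatt, M. (1976). On the maximal deviation of $k$-dimensional density
estimates. \emph{Ann. Probab.} 4, 1009--1015.
\item Slepian, D. (1962). The one-sided barrier problem for Gaussian noise.
\emph{Bell System Tech. J.} 41, 463--501.
\item Smirnov, N. V. (1950). On the construction of confidence regions for the
density of distribution of random variables. \emph{Dokl. Akad. Nauk SSSR} 74,
189--191.
\item Sun, J. (1993). Tail probabilities of the maxima of Gaussian random
fields. \emph{Ann. Probab.} 21, 34--71.
\end{list}
\endgroup

\appendix
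\section{Assumptions}\label{sec:ass}

Let $s\ge1$, and let $\mathcal U$ be an open neighborhood of the compact set
$\D$. A function is H\"older of order $s$ if it has derivatives up to order
$\ell=\lceil s\rceil-1$ and those of order $\ell$ are H\"older continuous with
exponent $s-\ell$.
\begin{enumerate}
\item[(H1)] $K$ is continuously differentiable with compact support,
$\int K=1$, and all moments of $K$ of orders $1\le k<s$ vanish.
\item[(H2)] $\theta_0$ is locally H\"older of order $s$ on $\mathcal U$. On
$\R\times\mathcal U$, the density $f$ is bounded, positive and locally H\"older
of order $s$.
\item[(H3)] $f_X(x)=\int f(y,x)\,dy$ is locally Lipschitz on $\mathcal U$.
\item[(H4)] $nh^{2s+d}\log n\to0$ and $nh^d/(\log n)^{9d+6}\to\infty$.
\end{enumerate}
These conditions follow from (A1)--(A6) of Chao et al. Their (A1), which asks
for a kernel of order $s-1$, gives (H1). Their (A3) and (A5) give (H2), and
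their (A4) gives (H3). The first part of their (A6) is the first part of (H4).
The second part, $nh^{3d}/(\log n)^2\to\infty$, implies $nh^d\ge n^{2/3}$ for
large $n$, and hence the second part of (H4). We do not need their tail
condition (A2), the restriction $s>d$, or derivatives of $K$ beyond the first.
No regularity of the boundary of $\D$ is required.

\end{document}
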